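\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Hcal}{\mathcal H}
\newcommand{\iprod}[1]{\langle #1\rangle}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the Judge--Lyons bound]
{A short proof of the Judge--Lyons bound for the spectral function
on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58J50, 53C30}

\begin{document}

\begin{abstract}
We give a short proof, with the same constants, of the theorem of Judge and
Lyons that bounds the spectral function of a Riemannian homogeneous space by
means of the volumes of balls. Their gradient estimate for the spectral
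embedding is replaced by the second-derivative test at a single point and the
Cauchy--Schwarz inequality at midpoints. Compact and noncompact spaces are
treated at once.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the nonnegative Laplace--Beltrami operator $\Delta$ on a
compact Riemannian manifold $(M,g)$ are recorded by the \dfn{counting function}
$N(\lambda)$, the number of eigenvalues in $[0,\lambda]$ with multiplicity.
Suppose that $M$ is \dfn{homogeneous}, meaning that its isometries act
transitively.\footnote{Manifolds are connected and without boundary, and
functions are real valued.} Then all open balls of radius $r$ have the same
volume, $V(r)$. Judge and Lyons \cite[Theorem 1.1]{JL} showed that $V$ alone
controls $N$:

\begin{thm}\label{thm:intro-compact}
{\rm (Corollary \ref{coro:compact})}\enspace
Let $M$ be a compact Riemannian homogeneous space. For $\lambda>0$ and
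$0<\alpha<\pi/2$,
\[
N(\lambda)~\le~
\frac{\vol(M)}{\int_0^{\pi/2}V(\theta/\sqrt\lambda)\sin(2\theta)\,d\theta}
~\le~\frac{\vol(M)}{\cos^2\alpha\cdot V(\alpha/\sqrt\lambda)}\,.
\]
\end{thm}

This is a counterpart, for all eigenvalues, of Peter Li's bound
$\sqrt{\lambda_1}>\pi/(2D)$ for the first positive eigenvalue in terms of the
diameter $D$ \cite{Li}. An analogue for vertex-transitive graphs is due to
Lyons and Oveis Gharan \cite{LOG}.

When $M$ is not compact, one studies the \dfn{spectral function}
$e_\lambda(x,y)$, the integral kernel of the spectral projection of $\Delta$
for the interval $[0,\lambda]$. Its value on the diagonal takes the place of
$N(\lambda)/\vol(M)$. The general form of the theorem of Judge and Lyons
\cite[Theorem 1.4]{JL} is as follows.

\begin{thm}\label{thm:intro-general}
{\rm (Theorem \ref{thm:general})}\enspace
Let $M$ be a Riemannian homogeneous space. For $x\in M$, $\lambda>0$, and
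$0<\alpha<\pi/2$,
\[
e_\lambda(x,x)~\le~
\frac{1}{\int_0^{\pi/2}V(\theta/\sqrt\lambda)\sin(2\theta)\,d\theta}
~\le~\frac{1}{\cos^2\alpha\cdot V(\alpha/\sqrt\lambda)}\,.
\]
\end{thm}

Judge and Lyons obtain this by squaring and integrating, over a ball, the
inequality
\begin{equation}\label{eq:cosine}
e_\lambda(x,y)~\ge~e_\lambda(x,x)\cdot\cos\bigl(\sqrt\lambda\,\dist(x,y)\bigr)\,,
\end{equation}
and we do the same. Nearly all of their work goes into \eqref{eq:cosine}. They
prove it by differentiating the map $x\mapsto e_\lambda(x,\cdot)$ from $M$ to
$L^2(M)$ and estimating the length of the image of a geodesic. For noncompact
$M$, this takes a series of analytic lemmas. We know of no earlier proof of
Theorem \ref{thm:intro-general} that avoids them.

Our argument for \eqref{eq:cosine} is, in outline, the following. The function
$e_\lambda(x,\cdot)$ has a maximum at $x$, and at a maximum the Laplacian bounds
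the whole Hessian. This gives \eqref{eq:cosine} for nearby points, provided that
$\lambda$ is increased slightly. The Cauchy--Schwarz inequality then shows that
the bound passes from distance $r$ to distance $2r$, with no loss because
$2\cos^2t-1=\cos 2t$.

In \S\ref{sec:prelim}, we fix notation. In \S\ref{sec:proof}, we prove
\eqref{eq:cosine} and both theorems. In \S\ref{sec:compare}, we compare the
proof with earlier arguments. Appendix \ref{sec:appendix} recalls why the
spectral function exists. No result of \cite{JL} or \cite{Li} is used.

\section{The Laplacian and the spectral function}\label{sec:prelim}

Let $(M,g)$ be a Riemannian homogeneous space of dimension $d$ with volume
measure $\mu$. Write $\iprod{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product
and norm of $L^2(M,\mu)$. Homogeneous spaces are complete. Thus, any two points
are joined by a minimizing geodesic, and $\Delta=-\tr\operatorname{Hess}$ is
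essentially self-adjoint on $C_c^\infty(M)$ \cite{Str}.

Fix $\lambda>0$, and let $\Hcal_\lambda$ be the range of the spectral projection
$E_\lambda:=\mathbf 1_{[0,\lambda]}(\Delta)$. By the spectral theorem,
\begin{equation}\label{eq:band}
\Delta f\in\Hcal_\lambda\quad\text{and}\quad\|\Delta f\|\le\lambda\|f\|
\qquad(f\in\Hcal_\lambda)\,.
\end{equation}
The elements of $\Hcal_\lambda$ are smooth, and $F_x:=e_\lambda(x,\cdot)$ is the
unique element of $\Hcal_\lambda$ such that
\begin{equation}\label{eq:reproduce}
f(x)~=~\iprod{f,F_x}\qquad(f\in\Hcal_\lambda)\,;
\end{equation}
see Appendix \ref{sec:appendix}. In particular,
$e_\lambda(x,y)=\iprod{F_x,F_y}$.

If $\iota$ is an isometry of $M$, then $f\mapsto f\circ\iota$ is unitary and
commutes with $\Delta$, so it maps $\Hcal_\lambda$ onto itself. Uniqueness in
\eqref{eq:reproduce} gives $F_{\iota(x)}\circ\iota=F_x$, that is,
\begin{equation}\label{eq:invariance}
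e_\lambda\bigl(\iota(x),\iota(y)\bigr)~=~e_\lambda(x,y)\,.
\end{equation}
Hence the number that we wish to bound,
\[
A~:=~e_\lambda(x,x)~=~\|F_x\|^2\,,
\]
is the same for all $x$.

\section{The upper bound for homogeneous spaces}\label{sec:proof}

If $A=0$, then $e_\lambda$ vanishes identically and the bounds on it below are
trivial. We therefore assume that $A>0$.

\begin{prop}\label{prop:cosine}
Inequality \eqref{eq:cosine} holds whenever $\sqrt\lambda\,\dist(x,y)<\pi$.
\end{prop}

\begin{proof}
Fix $\omega>\sqrt\lambda$. Call $r\ge0$ \dfn{good} if
$\iprod{F_x,F_y}\ge A\cos(\omega r)$ for all $x,y$ with $\dist(x,y)=r$.

\smallskip
\emph{All small $r$ are good.}
By \eqref{eq:invariance}, it suffices to consider one fixed $x$. Since
$F_x(y)=\iprod{F_x,F_y}\le A=F_x(x)$, the smooth function $F_x$ has a maximum at
$x$. There, its gradient vanishes and its Hessian is $-Q$, where $Q$ is positive
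semidefinite. By \eqref{eq:band} and \eqref{eq:reproduce}, each unit vector
$v\in T_xM$ satisfies
\begin{equation}\label{eq:trace}
Q(v,v)~\le~\tr Q~=~(\Delta F_x)(x)~=~\iprod{\Delta F_x,F_x}~\le~\lambda A\,.
\end{equation}
Taylor's formula in normal coordinates at $x$ now gives
\[
F_x(y)~\ge~A\,(1-\lambda r^2/2)-O(r^3)\qquad\text{as }r=\dist(x,y)\to0\,.
\]
Because $\omega^2>\lambda$, the right-hand side is at least $A\cos(\omega r)$
for all small $r$.

\smallskip
\emph{If $r$ is good and $\omega r\le\pi/2$, then $2r$ is good.}
Let $\dist(x,y)=2r$, and let $m$ be the midpoint of a minimizing geodesic from
$x$ to $y$. Then $\iprod{F_x+F_y,F_m}\ge2A\cos(\omega r)\ge0$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:double}
4A^2\cos^2(\omega r)~\le~\|F_x+F_y\|^2\,\|F_m\|^2
~=~2A\,\bigl(A+\iprod{F_x,F_y}\bigr)\,.
\end{equation}
Thus, $\iprod{F_x,F_y}\ge A\,\bigl(2\cos^2(\omega r)-1\bigr)=A\cos(2\omega r)$.

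\smallskip
It follows that each $r\le\pi/\omega$ is good: start from $2^{-k}r$ with $k$
large and double $k$ times. Now let $\omega$ decrease to $\sqrt\lambda$.
\end{proof}

\begin{thm}\label{thm:general}
Let $M$ be a Riemannian homogeneous space. For $x\in M$, $\lambda>0$, and
$0<\alpha<\pi/2$,
\[
e_\lambda(x,x)~\le~
\frac{1}{\int_0^{\pi/2}V(\theta/\sqrt\lambda)\sin(2\theta)\,d\theta}
~\le~\frac{1}{\cos^2\alpha\cdot V(\alpha/\sqrt\lambda)}\,.
\]
\end{thm}

\begin{proof}
Put $t(y):=\sqrt\lambda\,\dist(x,y)$, and note that
$\cos^2t=\int_t^{\pi/2}\sin(2\theta)\,d\theta$. Proposition \ref{prop:cosine}
and Tonelli's theorem give
\[
\frac1A~=~\int_M\frac{F_x^2}{A^2}\,d\mu
~\ge~\int_{\{t<\pi/2\}}\cos^2t\,d\mu
~=~\int_0^{\pi/2}V(\theta/\sqrt\lambda)\sin(2\theta)\,d\theta\,.
\]
Since $V$ is nondecreasing, the part of the last integral over $[\alpha,\pi/2]$
is already at least $\cos^2\alpha\cdot V(\alpha/\sqrt\lambda)$.
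\end{proof}

\begin{coro}\label{coro:compact}
If $M$ is also compact, then $N(\lambda)=\vol(M)\cdot e_\lambda(x,x)$, and so
the inequalities of Theorem \ref{thm:intro-compact} hold.
\end{coro}

\begin{proof}
Let $b_1,\dots,b_{N(\lambda)}$ be an orthonormal basis of $\Hcal_\lambda$. By
\eqref{eq:reproduce}, we have $A=\|F_x\|^2=\sum_jb_j(x)^2$. Integrate over $M$.
\end{proof}

\begin{remk}\label{remk:irreducible}
The size of $\lambda$ entered the proof only through the bound
$Q(v,v)\le\lambda A$, so a better bound on $Q$ improves the theorem. Suppose,
for instance, that the isometries fixing $x$ act irreducibly on $T_xM$. They
preserve $Q$ by \eqref{eq:invariance}, so $Q$ has a single eigenspace, and
$Q(v,v)=(\tr Q)/d\le\lambda A/d$. For such spaces, compact or not, we obtain
\[
e_\lambda(x,x)~\le~
\frac{1}{\int_0^{\pi/2}V\bigl(\theta\sqrt{d/\lambda}\,\bigr)\sin(2\theta)\,d\theta}\,.
\]
This use of irreducibility is familiar from Takahashi's work on minimal
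immersions \cite{Tak}; see also \cite[Theorem 1.1]{PS}.
\end{remk}

\section{A comparison with the method of Judge and Lyons}\label{sec:compare}

The vectors $F_x$, inequality \eqref{eq:cosine}, and the idea of integrating its
square all come from \cite{JL}, which builds on \cite{LOG}. What differs here is
the proof of \eqref{eq:cosine}. In \cite{JL}, it rests on the estimate
\begin{equation}\label{eq:JLgrad}
\int_M|\nabla_xe_\lambda(x,y)|^2\,d\mu(y)~\le~\lambda\cdot e_\lambda(x,x)\,.
\end{equation}
The derivative and the integral are taken in different variables, so Green's
formula does not apply directly. For compact $M$, one can expand in a finite
basis of eigenfunctions. For general $M$, Judge and Lyons
establish\footnote{Statement numbers refer to the arXiv version of \cite{JL}.}
\begin{itemize}
\item that $e_\lambda$ is jointly smooth (Theorem A.1);
\item that the integral in \eqref{eq:JLgrad} is finite (Proposition A.3);
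\item that $\Delta_xe_\lambda=\Delta_ye_\lambda$ (Proposition 4.3 and
Corollary 4.4);
\item a substitute for Green's formula, by means of test functions and Fubini's
theorem (Lemma 4.7).
\end{itemize}
They then pass from \eqref{eq:JLgrad} to \eqref{eq:cosine} by using the chain
rule for curves in $L^2(M)$ and comparing lengths with angles on a sphere in
that space. None of these steps occurs in \S\ref{sec:proof}. There, one
real-valued function is differentiated at one point, and nothing is integrated
by parts or differentiated under an integral sign.

One can also reach \eqref{eq:cosine} by integrating Li's pointwise inequality
$|\nabla F_x|^2+\lambda F_x^2\le\lambda A^2$ along geodesics. However, \cite{Li}
concerns compact spaces, and the extension to noncompact spaces in
\cite[\S6]{JL} requires \eqref{eq:JLgrad} together with a further lemma.

Both of our steps have classical relatives. In the compact case, the computation
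of $\tr Q$ in \eqref{eq:trace} corresponds to the standard device of applying
$\Delta$ to the constant function $\sum_jb_j^2$; see, for example,
\cite[\S1]{PS}. Step \eqref{eq:double} is the form for kernels of the well-known
inequality $\varphi(2t)\ge2\varphi(t)^2-1$ for real characteristic functions.
Geometrically, it is the isosceles case of the triangle inequality for angles.
A cosine lower bound determined by a second derivative at the origin also
appears in quantum mechanics as the Mandelstam--Tamm, or Fleming, bound
\cite{Fle}.

\appendix
\section{The integral kernel of the spectral projection}\label{sec:appendix}

The existence of $e_\lambda$ is presupposed by the statement of Theorem
\ref{thm:intro-general}. For completeness, we derive the description of it used
in \S\ref{sec:prelim}. We need interior elliptic regularity in the following
standard form, valid on every Riemannian manifold; see
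\cite[Chapter 7]{Gri}. If the distributions $\Delta^jf$ lie in $L^2(M)$ for all
$j\ge0$, then $f$ has a smooth representative. Moreover, for each $x\in M$ and
each integer $k>d/4$, there is a constant $C$, independent of $f$, such that
\[
|f(x)|~\le~C\sum_{j=0}^k\|\Delta^jf\|\,.
\]

By \eqref{eq:band}, this applies to each $f\in\Hcal_\lambda$ and shows that
$f\mapsto f(x)$ is a bounded functional on $\Hcal_\lambda$. The Riesz
representation theorem yields a unique $F_x\in\Hcal_\lambda$ satisfying
\eqref{eq:reproduce}. For each $u\in L^2(M)$ and each $x\in M$, we then have
\[
(E_\lambda u)(x)~=~\iprod{E_\lambda u,F_x}~=~\iprod{u,F_x}
~=~\int_MF_x(y)\,u(y)\,d\mu(y)\,.
\]
Thus, $F_x(y)$ is the integral kernel $e_\lambda(x,y)$ of $E_\lambda$.

\end{document}
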